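# A short proof of Trentin's theorem on the ramified GU(2,4) Rapoport–Zink space, valid for GU(2, n−2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trentin determined the irreducible components of the supersingular Rapoport–Zink space for GU(2,4) at a ramified prime. We give a short proof by linear algebra. Seen from a suitable rational self-dual lattice, every non-rational point is given by one cyclic vector and one row of a symmetric matrix. This produces all the vector bundles of the theorem at once, and it works in every signature $(2,n-2)$ with $n\ge5$.

## 1. Introduction

Let $p$ be an odd prime and $\mathbb F=\overline{\mathbb F}_p$. Let $E/\mathbb Q_p$ be a ramified quadratic extension, with a uniformizer $\pi$ such that $\bar\pi=-\pi$. Fix $n\ge5$ and put $m=\lfloor n/2\rfloor$.

Fix a supersingular $p$-divisible group $\mathbb X$ over $\mathbb F$ of height $2n$, with an $O_E$-action and a principal polarization whose Rosati involution induces conjugation on $O_E$. The Rapoport–Zink space of signature $(2,n-2)$ classifies groups $X$ with such a structure, together with a compatible quasi-isogeny to $\mathbb X$. One imposes the conditions of Kottwitz and Pappas. On the special fibre these say that $\pi$ has characteristic polynomial $T^n$ on $\operatorname{Lie}X$ and that $\wedge^3(\pi\mid\operatorname{Lie}X)=0$. Let $\mathcal N$ be the reduced special fibre of the height zero part. It is denoted $\bar{\mathcal N}^0_{\rm red}$ in [Tr].

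Attached to $\mathbb X$ is an $n$-dimensional hermitian $E$-space $(C,h)$, recalled in §2. For even $n$ it is *split* or *non-split* according as its discriminant is trivial or not. Write $\Lambda^\vee$ for the dual of a lattice $\Lambda\subset C$. We call $\Lambda$ a *vertex lattice of type $t$* if $\pi\Lambda\subset\Lambda^\vee\subset\Lambda$ and $\dim\Lambda/\Lambda^\vee=t$. We call it *2-modular* if $\Lambda^\vee=\pi^2\Lambda$. The 2-modular lattices are exactly the $\pi^{-1}L$ with $L$ self-dual.

Throughout, $\Phi$ is the Frobenius of a vector space defined over $\mathbb F_p$, and "isotropic" means totally isotropic.

**The varieties.** If $\Lambda$ is a vertex lattice, then $\pi h$ induces a symplectic form on $\Lambda/\Lambda^\vee$. In its Lagrangian Grassmannian put
$$S_\Lambda=\{A:\ \dim A/(A\cap\Phi A)\le2\}.$$

If $L$ is self-dual, then $h$ induces a nondegenerate symmetric form $(\ ,\ )$ on $Q=L/\pi L$. For a vector $x\neq0$ write $x_i=\Phi^ix$ and $F_j=\langle x_0,\dots,x_{j-1}\rangle$. For $r\ge1$ define subvarieties $R_r\supset B_r\supset Y_r$ of $\mathbb P(Q)$ by
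$$R_r=\{(x_0,x_i)=0\text{ for }0\le i\le r\}=\{F_{r+1}\text{ is isotropic}\},$$
$$B_r=R_r\cap\{\dim F_r=r\},\qquad Y_r=R_r\cap\{\dim F_{r+1}=r+1\}.$$
Note that $B_1=R_1$. Finally, consider the rank $r$ vector bundle
$$\mathcal E_r=\bigoplus_{i=0}^{r-1}\mathcal O(1+p^i)$$
on $\mathbb P(Q)$, and write $\mathcal E_r|B$ for its total space over a subvariety $B$.

We say that $Z$ is *a closure of* a variety $\mathcal E$ if there is a universal homeomorphism $\bar{\mathcal E}\to Z$, where $\bar{\mathcal E}$ is a projective variety containing $\mathcal E$ as a dense open subvariety.

**Theorem.** *The irreducible components of $\mathcal N$ are the following, each listed once.*

**(A)** *Suppose $n$ is odd or $C$ is split. For each vertex lattice $\Lambda$ of type $2m$ there is a component $\mathcal N_\Lambda$ of dimension $2m-1$, with a universal homeomorphism $\mathcal N_\Lambda\to S_\Lambda$.*

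**(B)** *For each self-dual $L\subset C$ and each $1\le r\le(n-3)/2$ there is a component $Z_{L,r}$ of dimension $n-2$. It is a closure of $\mathcal E_r|Y_r$. For $r=1$ it is also a closure of the line bundle $\mathcal E_1|R_1$.*

**(C)** *Suppose $n$ is even and $C$ is non-split. For each self-dual $L\subset C$ we have $Y_{m-1}=Y^+\sqcup Y^-$, where $Y^\pm$ are classical Deligne–Lusztig varieties of Coxeter type for the non-split group $\mathrm{SO}(Q)$. There are two components $Z_L^\pm$ of dimension $n-2$, and $Z_L^\pm$ is a closure of $\mathcal E_{m-1}|Y^\pm$.*

For $n=6$ this is the whole of [Tr, Theorem 1.2]:

- If $C$ is split, there is a 5-dimensional component for each vertex lattice of type 6. There is also a 4-dimensional closure of a line bundle for each 2-modular lattice.
- If $C$ is non-split, $\mathcal N$ is pure of dimension 4. Each 2-modular lattice gives one closure of a line bundle, and two closures of rank two bundles over Coxeter varieties.

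The varieties $S_\Lambda$ and $R_1$ are the generalized Deligne–Lusztig varieties called $S_V$ and $R_W$ in [Tr].

**Previous work.** Rapoport, Terstiege and Wilson [RTW] treated signature $(1,n-1)$ at a ramified prime, following Vollaard and Wedhorn [VW]. Oki [Ok] studied ramified $\mathrm{GU}(2,2)$. For signature $(2,n-2)$ at an inert prime see [FI] and [Sh]. Trentin's proof for $n=6$ occupies §§3–6 of [Tr], and I know of no other. It uses the Bruhat–Tits building, stratifications of three families of Deligne–Lusztig varieties, a case analysis of lattices, and a separate construction for each bundle.

**What is new.**

1. One formula (Lemma 4) and one minimality argument (Proposition 7) replace the building, the stratifications and the case analysis of lattices. No result of [Tr] is used.
2. The proof works for all $n\ge5$. To my knowledge the components were not known for general $n$.
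3. The proof avoids an incorrect auxiliary statement used in the non-split case of [Tr]. See §6.

The lattice model, the hull of a lattice and the map to a Grassmannian come from [VW] and [RTW]. The statement of Lemma 3 and the idea of projecting to $Q$ are Trentin's. The equations of $R_r$ go back to Lusztig (see [Tr, §4.3]), and the description of Coxeter varieties by cyclic vectors goes back to [DL, §2]. An independent appendix gives a short proof of the flatness result of [Tr].

## 2. Standard facts

Let $k$ be any algebraically closed field containing $\mathbb F$. Put $O=O_E\otimes_{\mathbb Z_p}W(k)$, a discrete valuation ring with uniformizer $\pi$.

**Points.** We follow [RTW, §2]. Let $N$ be the rational covariant Dieudonné module of $\mathbb X_k$, with Verschiebung $\mathsf V$ and polarization form $\langle\ ,\ \rangle$. Choose $\eta\in W(\mathbb F)^\times$ with $(\eta\pi)^2=p$. The operator $\tau=\eta\pi\mathsf V^{-1}$ has slope zero, so $N=C\otimes_{\mathbb Z_p}W(k)$ with $C=N^\tau$. After scaling $\langle\ ,\ \rangle$ by a unit, the form
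$$h(x,y)=\langle\pi x,y\rangle+\langle x,y\rangle\pi$$
is $E$-valued and hermitian on $C$. The two forms give the same dual $O$-lattices.

Lattices stable under $\tau$, and subspaces stable under $\Phi$, are called *rational*. They are the base changes of lattices in $C$ and of subspaces over $\mathbb F_p$. We omit base change from the notation.

For $O$-lattices put $d(M,M')=\operatorname{length}M/(M\cap M')$. Dieudonné theory gives
$$\mathcal N(k)=\{M:\ M=M^\vee,\ \ \pi\tau M\subset M,\ \ d(M,\tau M)\le2\}.\tag{1}$$
Indeed, $\mathsf VM=\pi\tau^{-1}M$. For self-dual $M$, each of the inclusions $pM\subset\mathsf VM\subset M$ is equivalent to $\pi h(M,\tau M)\subset O$. The rank of $\pi$ on $\operatorname{Lie}X=M/\mathsf VM$ is $d(M,\tau M)$, and the Kottwitz condition is automatic over a field.

**Lemma 1** (cf. [VW, §4], [RTW, §6]). *Let $\Lambda\subset C$ satisfy $p\Lambda\subset\Lambda^\vee\subset\Lambda$. The condition $M\subset\Lambda$ defines a reduced projective closed subscheme $\mathcal N_\Lambda\subset\mathcal N$. The map $M\mapsto M/\Lambda^\vee$ is a morphism to a Grassmannian of $\Lambda/\Lambda^\vee$, and is a universal homeomorphism onto its closed image.*

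*Proof.* The lattices $\Lambda^\vee$ and $\Lambda$ are the Dieudonné modules of $p$-divisible groups $X^-$ and $X^+$. The locus where a quasi-isogeny is an isogeny is closed [RZ, Proposition 2.9]. Since $M\subset\Lambda$ is equivalent to $\Lambda^\vee\subset M$, our locus is the one where $X^-\to X\to X^+$ are isogenies.

On this locus, $X$ is the quotient of $X^-$ by a finite locally free subgroup of fixed order. Such subgroups form a projective scheme. The action and the polarization descend on a closed subscheme of it, by the same proposition. The conditions on $\operatorname{Lie}X$ are also closed. So $\mathcal N_\Lambda$ is projective.

Let $D(X)$ be the Lie algebra of the universal vector extension of $X$. It is a vector bundle with fibres $M/pM$. The map
$$D(X)\to D(X^+)=(\Lambda/p\Lambda)\otimes\mathcal O\to(\Lambda/\Lambda^\vee)\otimes\mathcal O$$
has fibrewise image $M/\Lambda^\vee$, of constant dimension. As the base is reduced, its image is a subbundle. The resulting morphism is proper and injective on geometric points. It is therefore a universal homeomorphism onto its image. ∎

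**Perfection.** Passing to the perfection does not change the topology, and it makes $\Phi^{-1}$ a morphism. A universal homeomorphism induces an isomorphism of perfections [BS, Lemma 3.8]. The next lemma returns from perfections to varieties.

**Lemma 2.** *Let $\mathcal E$ be a normal irreducible variety over $\mathbb F$, and $Z$ an irreducible projective variety. If there is an open immersion $\mathcal E^{\rm perf}\to Z^{\rm perf}$, then $Z$ is a closure of $\mathcal E$.*

*Proof.* The variety $\mathcal E$ is defined over a finite field. So $\mathcal E^{\rm perf}$ is an inverse limit of copies of $\mathcal E$ along an $\mathbb F$-linear Frobenius. The map to $Z$ factors through one copy. This gives a finite universal homeomorphism from $\mathcal E$ onto an open subset $Z^\circ\subset Z$.

Choose a power $q$ of $p$ with $\mathcal O_{\mathcal E}^{\,q}\subset\mathcal O_{Z^\circ}$. Let $\mathcal A$ be the sheaf on $Z$ of rational functions on $\mathcal E$ whose $q$-th power lies in $\mathcal O_Z$. It is a coherent subalgebra of $\mathcal O_Z^{1/q}$. By normality it equals $\mathcal O_{\mathcal E}$ over $Z^\circ$. Take $\bar{\mathcal E}=\operatorname{Spec}_Z\mathcal A$. ∎

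**Irreducibility.** We use one theorem on Deligne–Lusztig varieties [BR, Theorem 2]. Consider a connected reductive group over $\mathbb F_p$ with Weyl group $\mathsf W$. The variety of parabolic subgroups $P$ of type $I$, with $(P,\Phi P)$ in relative position $w$, is irreducible if $\mathsf W_Iw$ lies in no proper $\Phi$-stable standard parabolic subgroup of $\mathsf W$.

## 3. A normal form for the points

The *hull* of a lattice $M$ is $T(M)=\sum_{i\in\mathbb Z}\tau^iM$. It is the smallest rational lattice containing $M$.

**Lemma 3.** *For each $M\in\mathcal N(k)$ there is a rational self-dual lattice $L$ with $\pi M\subset L$.*

*Proof.* Put $T=T(M)$. For a lattice $A\subset T$ and $i\ge0$, let $A_i$ be the image of $\pi^{-i}A\cap T$ in $T/\pi T$. These subspaces increase with $i$. Filtering $T/A$ by the images of the $\pi^iT$ shows that $\operatorname{length}T/A=\sum_i\operatorname{codim}A_i$.

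Apply this to $M$ and to $A=M\cap\tau M$. We get $\sum_i\dim M_i/A_i\le2$. So $M_i=A_i\subset\tau M_i$ for some $i\le2$, and this $M_i$ is $\tau$-stable. It contains $M_0$, whose $\tau$-translates span $T/\pi T$. Hence $M_i=T/\pi T$, and Nakayama's lemma gives $\pi^2T\subset\pi^iT\subset M$.

It follows that $h(\pi^2T,\tau^jM)\subset O$ for all $j$. So $h$ is integral on $\pi T$. Let $L\supset\pi T$ be a maximal lattice in $C$ on which $h$ is integral.

If $L\ne L^\vee$, choose $y\in L^\vee\setminus L$ with $\pi y\in L$. Then $h(y,y)\in\pi^{-1}O_E\cap\mathbb Q_p=\mathbb Z_p$. So $h$ is integral on $L+O_Ey$, a contradiction. ∎

Fix a rational self-dual $L$ and put $Q=L/\pi L$. Since $p$ is odd, $L$ has an orthogonal $O_E$-basis. Such a basis identifies $\pi^{-1}L/\pi L$ with the space of sums $\pi^{-1}u+v$, where $u,v\in Q$. In the $k$-vector space $\pi^{-2}O/O$ we have
$$h(\pi^{-1}u+v,\ \pi^{-1}u'+v')=-\pi^{-2}(u,u')+\pi^{-1}\big((u,v')-(v,u')\big).\tag{2}$$

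**Lemma 4.** *The self-dual lattices $M\subset\pi^{-1}L$ correspond bijectively to pairs $(U,b)$, where $U\subset Q$ is an isotropic $k$-subspace and $b$ is a symmetric bilinear form on $U$. The correspondence is*
$$M(U,b)/\pi L=\{\pi^{-1}u+v:\ u\in U,\ \ (v,\cdot)|_U=b(u,\cdot)\}.$$
*For $M=M(U,b)$ and $M'=M(U',b')$ we have $\pi M\subset M'$ if and only if $U\perp U'$, and*
$$d(M,M')=\dim\frac{U+U'}{U\cap U'}+\operatorname{rank}\,(b-b')|_{U\cap U'}.\tag{3}$$

*Proof.* Such lattices contain $\pi L$. They correspond to the $\pi$-stable $n$-dimensional subspaces of $\pi^{-1}L/\pi L$ on which (2) vanishes.

Given such a subspace, let $U$ be its image under $\pi^{-1}u+v\mapsto u$. By (2), $U$ is isotropic and the kernel of this projection lies in $U^\perp$. By dimension, the kernel equals $U^\perp$. So $b(u,u')=(v,u')$ is well defined, and it is symmetric by (2). Conversely, the displayed subspace has dimension $n$, and (2) vanishes on it. It is $\pi$-stable because $U\subset U^\perp$.

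The inclusion $\pi M\subset M'$ means $h(M,M')\subset\pi^{-1}O$. By (2), this means $U\perp U'$.

A vector $\pi^{-1}u+v$ lies in both subspaces when $u\in U\cap U'$ and $(v,\cdot)$ extends both $b(u,\cdot)$ and $b'(u,\cdot)$. Such a $v$ exists exactly when $u$ is in the radical of $(b-b')|_{U\cap U'}$. It is then unique modulo $(U+U')^\perp$. Counting dimensions gives (3). ∎

In particular $L=M(0,0)$ and $d(M(U,b),L)=\dim U$. Also $\tau M(U,b)=M(\Phi U,\Phi b)$, where $(\Phi b)(\Phi u,\Phi u')=b(u,u')^p$. For fixed $\dim U$, both directions of the correspondence are morphisms, since they take kernels and images of linear maps of constant rank.

**Corollary 5.** *Let $U\ne0$. Then $M(U,b)\in\mathcal N(k)$ if and only if $U+\Phi U$ is isotropic and $b=\Phi b$ on some common hyperplane $H$ of $U$ and $\Phi U$.*

*Proof.* By Lemma 4, the first condition is $\pi\tau M\subset M$. By (3), the inequality $d(M,\tau M)\le2$ holds in exactly two cases. Either $U\cap\Phi U$ is a hyperplane of $U$ on which $b=\Phi b$, or $U=\Phi U$ and $b-\Phi b$ has rank at most 2. Over $k$, a symmetric form has rank at most 2 if and only if its restriction to some hyperplane is zero. ∎

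We will often use the following observation:
$$\text{if }\dim F_{j+1}\le j,\text{ then }F_j\text{ is rational.}\tag{4}$$
Indeed, $x_i\in F_i$ for some $i\le j$, so $F_i$ is $\Phi$-stable and $F_j=F_i$.

A point of $\mathcal E_r|B_r$ is a tuple $(x,c_0,\dots,c_{r-1})$ with $[x]\in B_r$, up to the scaling $(x,c_i)\mapsto(tx,t^{1+p^i}c_i)$. Define
$$g(x,c)=M(F_r,b),\qquad b(x_i,x_j)=c_{j-i}^{\,p^i}\quad(0\le i\le j<r).$$
This does not depend on the scaling. The symmetric forms $b$ that occur are exactly those with $b(x_{i+1},x_{j+1})=b(x_i,x_j)^p$ for $i,j<r-1$. In other words, they are those with $b=\Phi b$ on $\Phi F_{r-1}$.

By Corollary 5, $g(x,c)\in\mathcal N(k)$. As a map to the Grassmannian of $\pi^{-1}L/\pi L$, $g$ is a morphism. By Lemma 1 it therefore defines a morphism
$$g:(\mathcal E_r|B_r)^{\rm perf}\to\mathcal N_{\pi^{-1}L}^{\rm perf}.$$

**Proposition 6.** *The morphism $g$ is an immersion over $Y_r$. For $r=1$ it is an immersion over all of $B_1=R_1$.*

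*Proof.* Let $B$ be the base in question, so $B=Y_r$, or $B=R_1$ and $r=1$. For $[x]\in Y_r$ and $1\le j\le r$, the vectors $x_0,\dots,x_j$ are independent, so $F_j\cap\Phi^{-1}F_j=F_{j-1}$. By induction,
$$\langle x\rangle=\bigcap_{i=0}^{r-1}\Phi^{-i}F_r.$$
For $r=1$ this holds trivially for every $x$.

Let $\Omega\subset\mathcal N_{\pi^{-1}L}^{\rm perf}$ be the locally closed locus where $\dim U=r$ and $\bigcap_{i=0}^{r-1}\Phi^{-i}U$ is a line $\langle x\rangle$ belonging to $B$. Then
$$M(U,b)\mapsto\big(x,\ b(x,x_0),\dots,b(x,x_{r-1})\big)$$
is a morphism $\Omega\to(\mathcal E_r|B)^{\rm perf}$, and $g$ is a section of it. A section of a separated morphism is a closed immersion. ∎

**Proposition 7** (normal form). *Every non-rational $M\in\mathcal N(k)$ equals $g(x,c)$ for some $L$, some $r\ge1$ and some $k$-point $(x,c)$ of $\mathcal E_r|B_r$.*

*Proof.* By Lemma 3 there are rational self-dual lattices $L\supset\pi M$. Choose one with $r=d(M,L)$ minimal. Write $M=M(U,b)$, so that $\dim U=r\ge1$. Let $H$ be as in Corollary 5.

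Impose on $x\in U$ the successive conditions $x_1\in H,\dots,x_{r-1}\in H$. Once $x_j\in U$, the vector $x_{j+1}$ lies in $\Phi U$, in which $H$ is a hyperplane. So each condition lowers the dimension by at most one, and there is a solution $x\ne0$. For this $x$ we have $F_r\subset U$ and $\Phi F_{r-1}\subset H$.

Suppose $\dim F_r<r$. By (4), $U_0=F_{r-1}$ is a nonzero rational subspace of $H$. Since $b=\Phi b$ on $H$, the self-dual lattice $L'=M(U_0,b|_{U_0})$ is rational. Lemma 4 gives $\pi M\subset L'$ and $d(M,L')=r-\dim U_0<r$. This contradicts the choice of $L$.

Hence $U=F_r$ and $H=\Phi F_{r-1}$. As $F_{r+1}=U+\Phi U$ is isotropic, $[x]\in B_r$. As $b=\Phi b$ on $\Phi F_{r-1}$, we have $M=g(x,c)$ with $c_i=b(x,x_i)$. ∎

## 4. The Deligne–Lusztig varieties

Suppose for a moment that $n$ is even. A unit of $\mathbb Z_p$ is a norm from $E$ exactly when it is a square modulo $p$. So $Q$ is split exactly when $C$ is. The Lagrangians of $Q$, meaning the isotropic subspaces of dimension $m$, form two families. Each isotropic subspace of dimension $m-1$ lies in exactly one Lagrangian of each family. In the split case $\Phi$ preserves the families. In the non-split case it exchanges them, so no Lagrangian is rational.

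**Lemma 8.** *Suppose $2r+2\le n$. Then $Y_r$ is smooth of pure dimension $n-r-2$ and dense in $R_r$. Moreover:*

(a) *If $2r+3\le n$, then $R_r$ is normal and irreducible.*

(b) *If $2r+2=n$ and $C$ is non-split, then $Y_r=Y^+\sqcup Y^-$, where $Y^\pm$ are irreducible Deligne–Lusztig varieties of Coxeter type for $\mathrm{SO}(Q)$.*

*In cases* (a) *and* (b), *no component of $Y_r$ lies in a rational hyperplane.*

*Proof.* The $r+1$ equations of $R_r$ have differentials
$$2(x_0,\cdot),\ (x_1,\cdot),\ \dots,\ (x_r,\cdot).$$
They are independent on $Y_r$, so $Y_r$ is smooth of pure dimension $n-r-2$. By (4), $R_r\setminus Y_r$ lies in finitely many projective subspaces of dimension at most $r-1$. Every component of $R_r$ has dimension at least $n-r-2>r-1$. Hence $Y_r$ is dense.

(a) The affine cone defined by the equations is a complete intersection. Its singular locus has codimension at least $n-2r-1\ge2$, so it is normal by Serre's criterion. A cone is connected, so this one is integral. Thus the equations generate a prime ideal. That ideal contains no nonzero linear form, so $R_r$ lies in no hyperplane.

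(b) Let $Y^\pm\subset Y_r$ be the locus where the Lagrangian $F_{r+1}$ is in the family $\pm$.

The flag variety of $\mathrm{SO}(Q)$ consists of the isotropic flags $D_1\subset\dots\subset D_r$ with $\dim D_i=i$. Its simple reflections are $t_1,\dots,t_{r-1},t_+,t_-$. Relative position $t_i$ means that only $D_i$ changes. Relative position $t_\pm$ means that only $D_r$ changes, and that it stays inside the Lagrangian $D_{r+1}\supset D_r$ of the family $\pm$. Frobenius fixes the $t_i$ and exchanges $t_+$ and $t_-$. So $w_\pm=t_1\cdots t_{r-1}t_\pm$ are twisted Coxeter elements.

Changing one subspace at a time, we see that $(D,\Phi D)$ has relative position $w_\pm$ exactly when
$$D_i\ne\Phi D_i\subset D_{i+1}\qquad(1\le i\le r).$$
This says that $D_i=F_i$ for a point $[x]\in Y^\pm$. Thus $D\mapsto D_1$ identifies the Deligne–Lusztig variety of $w_\pm$ with $Y^\pm$. It is irreducible by [BR].

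Finally, let $[x]\in Y_r$. The Lagrangian $F_{r+1}$ is not rational, so $x_0,\dots,x_{r+1}$ are independent by (4). Suppose $e=\Phi e$ is orthogonal to $x$. Then $e$ is orthogonal to all $x_i$, so $e\in F_{r+1}^\perp=F_{r+1}$. Write $e=\sum_{i\le r}a_ix_i$. Comparing the top terms of $e$ and $\Phi e$ gives $e=0$. So $x$ lies in no rational hyperplane. ∎

In particular, $R_1$ is the closure of the Deligne–Lusztig variety $Y_1$ of isotropic lines $\ell$ with $\ell\ne\Phi\ell$ and $\ell\perp\Phi\ell$.

**Lemma 9.** *Let $\Lambda$ be a vertex lattice of type $2m$. Then $M\mapsto M/\Lambda^\vee$ is a universal homeomorphism $\mathcal N_\Lambda\to S_\Lambda$. The variety $S_\Lambda$ is irreducible of dimension $2m-1$, and is the closure of a Deligne–Lusztig variety for $\mathrm{Sp}_{2m}$.*

*Proof.* Self-dual lattices $M\subset\Lambda$ correspond to Lagrangians of $\Lambda/\Lambda^\vee$. They all satisfy $\pi\tau M\subset\pi\Lambda\subset\Lambda^\vee\subset M$. The first claim now follows from (1) and Lemma 1.

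The Lagrangian Grassmannian is covered by charts defined over $\mathbb F_p$, each being the space of symmetric $m\times m$ matrices. In such a chart, $S_\Lambda$ is the preimage of $\{\operatorname{rank}\le2\}$ under the finite étale surjection $(s_{ij})\mapsto(s_{ij}-s_{ij}^p)$.

The locus $\{\operatorname{rank}\le2\}$ consists of the products of two linear forms. It is irreducible of dimension $2m-1$, and the rank 2 part is dense in it. So $S_\Lambda$ has dimension $2m-1$, and it is the closure of the Deligne–Lusztig variety $\{\dim A/(A\cap\Phi A)=2\}$. The latter is irreducible by [BR], because the parabolic is maximal and the relative position is nontrivial. ∎

## 5. Proof of the theorem

Define $Z_{L,r}$ and $Z_L^\pm$ as the closures in $\mathcal N$ of $g(\mathcal E_r|Y_r)$ and $g(\mathcal E_{m-1}|Y^\pm)$, in the ranges given in (B) and (C). By Lemma 8, $Z_{L,1}$ is also the closure of $g(\mathcal E_1|R_1)$.

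These varieties are projective by Lemma 1. By Proposition 6 and Lemma 8, they are irreducible of dimension $(n-r-2)+r=n-2$. By Lemma 2, they are closures of the stated vector bundles. Lemma 9 describes the $\mathcal N_\Lambda$ in (A).

It remains to show that the listed varieties cover $\mathcal N$ and that none contains another. Since $k$ is arbitrary, the covering will include the generic points of $\mathcal N$. These two facts therefore identify the list with the set of irreducible components.

**Covering.** Let $M\in\mathcal N(k)$. Suppose first that $M=L$ is rational. Choose $[x]\in R_1$ and $y\in Q$ with $(x,y)=1$. Then
$$g(x,c)/\pi L=x^\perp\oplus\langle\pi^{-1}x+cy\rangle.$$
As $c\to\infty$ this tends to $L/\pi L$. So $L\in Z_{L,1}$.

Otherwise, Proposition 7 gives $M=g(x,c)$ with $[x]\in B_r$. Here $r\le m$, since $F_r$ is isotropic. If $r$ is as in Lemma 8(a) or (b), then $\mathcal E_r|Y_r$ is dense in $\mathcal E_r|B_r$. So $M$ lies in a variety from (B) or (C).

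In the remaining cases, either $r=m$, or $r=m-1$ with $n$ even and $C$ split. Choose an isotropic subspace $P\supset F_{r+1}$ of dimension $m$. Both $P$ and $\Phi P$ contain $\Phi F_r$. Hence $P=\Phi P$: by dimension in the first case, and because they lie in the same family in the second. In particular, these cases do not occur when $n$ is even and $C$ is non-split.

Let $\Lambda$ be the preimage of $P$ under $\pi^{-1}L\to\pi^{-1}L/L\cong Q$. It contains $M$, and it contains $L$ with colength $m$. By (2), $\pi\Lambda\subset\Lambda^\vee$. So $\Lambda$ is a vertex lattice of type $2m$, and $M\in\mathcal N_\Lambda$.

**No inclusions.** Let $Z$ be a variety from (B) or (C), and let $M=g(x,c)$ be a geometric generic point of $Z$. By Lemma 8, $x$ lies in no rational hyperplane, so the $x_i$ span $Q$. Hence $T(M)$ surjects onto $\pi^{-1}L/L$, and Nakayama's lemma gives
$$T(M)=\pi^{-1}L.$$
So $Z$ determines $L$. It then determines $r=d(M,L)$ and, by Proposition 6, the sign in case (C). The varieties in (B) and (C) are therefore distinct. They have equal dimension, so none contains another.

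No vertex lattice contains $\pi^{-1}L$, so $Z\not\subset\mathcal N_\Lambda$. Since $\dim\mathcal N_\Lambda=2m-1\ge\dim Z$, it follows that also $\mathcal N_\Lambda\not\subset Z$.

Finally, rational Lagrangians span $\Lambda/\Lambda^\vee$, so $\Lambda$ is the sum of the lattices in $\mathcal N_\Lambda(\mathbb F)$. The varieties in (A) are therefore distinct, and they too have equal dimension. This proves the theorem. ∎

## 6. A remark on the non-split case

Let $n=6$ and let $C$ be non-split. Lemma 5.12(i) of the arXiv version of [Tr] implies that every point in a vertex lattice has $d(M,L)\le1$ for some rational self-dual $L$. The covering argument there relies on this statement, which is false.

To see this, take $\Lambda$ of type 4. Every Lagrangian of $\Lambda/\Lambda^\vee$ gives a point of $\mathcal N$. Choose one that is transverse to the finitely many rational Lagrangians, and let $M$ be its preimage. For any rational self-dual $L$, the lattice $L'=(L\cap\Lambda)+\Lambda^\vee$ is rational and self-dual, lies in $\Lambda$, and contains $M\cap L$. Hence $d(M,L)\ge d(M,L')=2$.

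Trentin's theorem is unaffected. By Proposition 7 these points come from $\mathcal E_2|B_2$, so they lie in the components $Z_L^\pm$.

## Appendix. Flatness

This appendix is not used above. Pappas [Pa, §4.16] showed that flatness in signature $(2,n-2)$ follows once the ideal below is radical. His ideal also contains the coefficients of the characteristic polynomial, but these vanish on the zero set, so they change nothing.

Trentin proved radicality for $n=6$ by Gröbner basis computations. Luo [Lu] proved it in signature $(s,n-s)$ for $n>2s$ and odd $p\ge2s-1$, using Kempf resolutions. He also mentions an unpublished approach by invariant theory. Here is a direct argument for $s=2$.

**Proposition.** *Let $X$ be the generic symmetric $n\times n$ matrix, with $n\ge5$. The ideal of $\mathbb F[X]$ generated by $\operatorname{tr}X$, the entries of $X^2$ and the $3\times3$ minors is radical.*

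*Proof.* The $3\times3$ minors generate a prime ideal [Ku], and every symmetric matrix of rank at most 2 has the form $uv^t+vu^t$. So the quotient $\mathcal R$ by the minors embeds in $\mathbb F[u,v]$ by $X_{ij}=u_iv_j+v_iu_j$.

Let $I=(u\cdot u,\ u\cdot v,\ v\cdot v)\subset\mathbb F[u,v]$. The three generators have independent differentials where $u,v$ are independent. The rest of their zero set has dimension $n<2n-3$. So $I$ defines a generically reduced complete intersection, and it is radical. It suffices to show that $I\cap\mathcal R$ equals the ideal $J=(\operatorname{tr}X,X^2)$ of $\mathcal R$.

Put
$$A_{ij}=u_iv_j-v_iu_j,\qquad P^\pm_{ij}=(u\cdot u)v_iv_j\pm(v\cdot v)u_iu_j.$$
Then $\operatorname{tr}X=2\,u\cdot v$ and $X^2=(u\cdot v)X+P^+$. So $J=(u\cdot v,P^+_{ij})\subset I$. Expanding gives
$$A_{ij}A_{kl}=X_{il}X_{jk}-X_{ik}X_{jl},\qquad A_{kl}P^-_{ij}=X_{ki}P^+_{lj}-X_{li}P^+_{kj}.$$

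Give the $u_i$ weight $1$ and the $v_i$ weight $-1$. By the first identity, the weight zero subring $\mathbb F[u_iv_j]$ equals $\mathcal R+\sum\mathcal RA_{kl}$. Any $f\in I\cap\mathcal R$ has weight zero. So it is a combination of $u\cdot v$ and the $P^\pm_{ij}$ with coefficients in this subring.

The swap $u\leftrightarrow v$ fixes $\mathcal R$ and negates $A$ and $P^-$. Averaging over it expresses $f$ as an $\mathcal R$-combination of $u\cdot v$, the $P^+_{ij}$ and the $A_{kl}P^-_{ij}$. By the second identity, $f\in J$. ∎

## References

[BR] C. Bonnafé, R. Rouquier, *On the irreducibility of Deligne–Lusztig varieties*, C. R. Math. Acad. Sci. Paris 343 (2006), 37–39.

[BS] B. Bhatt, P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017), 329–423.

[DL] P. Deligne, G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976), 103–161.

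[FI] M. Fox, N. Imai, *The supersingular locus of the Shimura variety of GU(2,n−2)*, arXiv:2108.03584.

[Ku] R. Kutz, *Cohen–Macaulay rings and ideal theory in rings of invariants of algebraic groups*, Trans. Amer. Math. Soc. 194 (1974), 115–129.

[Lu] Y. Luo, *Pappas's conjecture on ramified unitary local models*, arXiv:2610.02602.

[Ok] Y. Oki, *On the supersingular locus of the Shimura variety for GU(2,2) over a ramified prime*, arXiv:2002.01158.

[Pa] G. Pappas, *On the arithmetic moduli schemes of PEL Shimura varieties*, J. Algebraic Geom. 9 (2000), 577–605.

[RTW] M. Rapoport, U. Terstiege, S. Wilson, *The supersingular locus of the Shimura variety for GU(1,n−1) over a ramified prime*, Math. Z. 276 (2014), 1165–1188.

[RZ] M. Rapoport, Th. Zink, *Period spaces for p-divisible groups*, Ann. of Math. Studies 141, Princeton, 1996.

[Sh] R. Shimada, *On the supersingular locus of the GU(2,n−2) Shimura variety*, arXiv:2410.05110.

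[Tr] S. Trentin, *On the Rapoport–Zink space for GU(2,4) over a ramified prime*, arXiv:2309.11290.

[VW] I. Vollaard, T. Wedhorn, *The supersingular locus of the Shimura variety of GU(1,n−1) II*, Invent. Math. 184 (2011), 591–627.
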